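\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\cay}{\operatorname{Cay}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Zl}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\iu}{\mathbf{i}}

\title{\textbf{A short proof of the classification of perfect state transfer in Grover walks on abelian Cayley graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
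\noindent
Bhakta and Bhattacharjya proved that perfect state transfer in the Grover walk on a Cayley graph forces valency $1$, $2$, or $4$, and they listed the connected abelian Cayley graphs on which it occurs. We give a short, self-contained proof of these results that treats all valencies $d\ge3$ at once. One Galois conjugation and a count of walks of length four give $d^3\le 8r(d-2)$, where $r$ is the number of common neighbors of the sender and the receiver. As $r\le d$, this forces $d=r=4$, which determines the graph. The proof applies to all connected vertex-transitive graphs: those with perfect state transfer are $K_2$, the even cycles, and the lexicographic products $C_m[\overline K_2]$ with $4\nmid m$.

\section{Introduction}

This article concerns the question of which symmetric graphs allow a quantum walk to carry a state from one vertex to another without loss. For the Grover walk on Cayley graphs over finite abelian groups, Bhakta and Bhattacharjya~\cite{BB} recently gave the full answer (see Theorem~\ref{classification}). Our purpose is to give a simpler proof. We begin with the definitions, and then describe the earlier work and the new argument.

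\subsection{Grover walks and perfect state transfer}

Let $G$ be a finite simple graph of minimum degree at least $1$, with vertex set $V(G)$. Each edge $xy$ gives two \emph{arcs}, $(x,y)$ and $(y,x)$, and $\mathcal A(G)$ denotes the set of arcs. For $a=(x,y)$, put $t(a)=y$ and $a^{-1}=(y,x)$. Define $N\in\Cl^{V(G)\times\mathcal A(G)}$ and $R,U\in\Cl^{\mathcal A(G)\times\mathcal A(G)}$ by
\[
N_{x,a}=\frac{\delta_{x,t(a)}}{\sqrt{\deg x}},\qquad R_{a,b}=\delta_{a,b^{-1}},\qquad U=R(2N^*N-I).
\]
The unitary matrix $U$ defines the \emph{Grover walk} on $G$. The state attached to a vertex $x$ is the unit vector $\Phi_x:=N^*\ee_x$, where $\ee_x$ is the standard basis vector.

\begin{defi}
Let $u\ne v$ be vertices of $G$ and let $\tau$ be a positive integer. We say that $G$ exhibits \emph{perfect state transfer} from $u$ to $v$ at time $\tau$ if $U^\tau\Phi_u=\gamma\Phi_v$ for some $\gamma\in\Cl$ of modulus $1$. When $u$, $v$ and $\tau$ are not specified, we mean that this holds for some choice of them.
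\end{defi}

\subsection{Motivation and main results}

A \emph{connection set} in a finite group $\Gamma$ is a nonempty inverse-closed subset $S$ that does not contain the identity. The \emph{Cayley graph} $\cay(\Gamma,S)$ joins $x,y\in\Gamma$ when $xy^{-1}\in S$. Right translations are automorphisms, so this graph is vertex-transitive. We write abelian groups additively.

In 2019, Zhan~\cite{Zhan} constructed infinitely many $4$-regular circulant graphs with perfect state transfer. In 2025, Kubota and Yoshino~\cite{KY} settled the problem for circulant graphs of valency at most $4$. Bhakta and Bhattacharjya~\cite{BB} then removed the bound on the valency and passed from cyclic to abelian groups. We reprove all three of their main theorems. The first holds for every finite group.

\begin{theorem}[{\cite[Theorem~1.2]{BB}}]\label{valency}
Let $S$ be a connection set in a finite group $\Gamma$. Perfect state transfer on $\cay(\Gamma,S)$ is possible only when $|S|\in\{1,2,4\}$.
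\end{theorem}

The second describes the abelian examples of valency $4$.

\begin{theorem}[{\cite[Theorem~1.3]{BB}}]\label{four}
Let $S$ be a connection set of size $4$ that generates a finite abelian group $\Gamma$. Perfect state transfer occurs on $\cay(\Gamma,S)$ if and only if $S=\{\pm a,\pm a+h\}$ for some $a\in\Gamma$ and some $h\in\Gamma$ of order $2$, and $4\nmid|\Gamma|/2$. In that case every vertex $u$ has transfer to $u+h$ and to no other vertex, and the least transfer time is $\lcm(2,|\Gamma|/2)$.
\end{theorem}

The third is the classification itself. Call $(\Gamma,S)$ and $(\Gamma',S')$ \emph{equivalent} if some group isomorphism $\Gamma\to\Gamma'$ maps $S$ onto $S'$.

\begin{theorem}[{\cite[Theorem~1.4]{BB}}]\label{classification}
Up to equivalence, the pairs $(\Gamma,S)$ in which $S$ is a generating connection set of a finite abelian group $\Gamma$ and $\cay(\Gamma,S)$ exhibits perfect state transfer are exactly the following.
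\begin{enumerate}[label=\textup{(\roman*)}]
\item $(\Zl_2,\{1\})$;
\item $(\Zl_2\times\Zl_2,\{(1,0),(0,1)\})$;
\item $(\Zl_{2n},\{\pm1\})$ with $n\ge2$;
\item $(\Zl_{2m},\{\pm1,m\pm1\})$ with $m\ge3$ and $4\nmid m$;
\item $(\Zl_m\times\Zl_2,\{(\pm1,0),(\pm1,1)\})$ with $m\ge6$ and $m\equiv2\pmod4$.
\end{enumerate}
\end{theorem}

The proof in~\cite{BB} has four separate arguments, for odd valency, valency at least $8$, valency $6$, and valency $4$. They draw on a Kronecker-type lemma on algebraic integers, a trace--rank inequality together with its equality case and a refinement, and a block decomposition of the adjacency matrix with trace and row-sum estimates for the blocks.

We replace all four by a single argument, given in Section~\ref{sec:valency}, which uses none of these tools. A Galois automorphism turns time $2$ into one of the times $\tau+1$, $\tau+2$, $\tau+4$. As a result, transfer at an arbitrarily late time $\tau$ imposes an exact equation on the walks of length at most $4$ from the sender to the receiver. Counting the evident walks then shows, in one inequality, that a valency above $2$ must equal $4$ and that the two vertices are \emph{twins}, that is, distinct vertices with the same neighborhood.

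Galois conjugation has been applied to Grover walks before. The closest use known to us is by Kubota, Sekido and Yoshino~\cite{KSY}, who restrict the valency of a regular graph whose period is twice an odd number by summing the squared eigenvalues over each Galois orbit. We start from the same trace, but identify it with an off-diagonal entry (Lemma~\ref{conjugation}) and bound that entry by counting (Lemma~\ref{walks}). These two lemmas are the new steps. The reductions in Section~\ref{sec:prelim}, the verification of the examples, and the final listing of the groups follow earlier work, as indicated where they appear.

No group is needed until the graph has been identified, so we obtain the following statement along the way. For $m\ge3$, let $C_m[\overline K_2]$ be the graph on $\Zl_m\times\Zl_2$ in which $(i,\varepsilon)$ and $(i',\varepsilon')$ are adjacent when $i-i'=\pm1$.

\begin{theorem}\label{transitive}
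A connected vertex-transitive graph exhibits perfect state transfer if and only if it is isomorphic to $K_2$, to $C_{2n}$ with $n\ge2$, or to $C_m[\overline K_2]$ with $m\ge3$ and $4\nmid m$. In these graphs every vertex has transfer to exactly one vertex: the other vertex, its antipode, and its unique twin, respectively. The least transfer times are $1$, $n$, and $\lcm(2,m)$, respectively.
\end{theorem}

For Cayley graphs over dihedral groups, the corresponding list of graphs was obtained by Bhakta, Bhattacharjya and Cao~\cite{BBC} using representation theory and algebraic number theory.

\section{Preliminary results}\label{sec:prelim}

Let $G$ be $d$-regular with adjacency matrix $A$, and put $P:=A/d$. This matrix is symmetric and stochastic, so its eigenvalues lie in $[-1,1]$. The \emph{Chebyshev polynomials} are given by $T_0=1$, $T_1=x$ and $T_{j+1}=2xT_j-T_{j-1}$. They satisfy
\begin{equation}\label{cheb}
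T_j\Bigl(\frac{z+z^{-1}}2\Bigr)=\frac{z^j+z^{-j}}2,\qquad\text{and so}\qquad T_j(\cos\theta)=\cos j\theta.
\end{equation}
In particular, $T_2=2x^2-1$ and $T_4=8x^4-8x^2+1$.

We need just one fact from number theory, which is equivalent to the irreducibility of cyclotomic polynomials~\cite[Theorem~2.5]{Wash}: \emph{if $\gcd(k,\tau)=1$, then the field $\Ql(e^{2\pi\iu/\tau})$ has an automorphism that sends every $\tau$-th root of unity to its $k$-th power.}

The next criterion comes from the work of Kubota and Segawa~\cite{KS} and Kubota and Yoshino~\cite{KY}; see also Guo and Schmeits~\cite{GS}. We include its proof.

\begin{lemma}\label{criterion}
A regular graph exhibits perfect state transfer from $u$ to $v\ne u$ at time $\tau$ if and only if $T_\tau(P)\ee_u=\ee_v$.
\end{lemma}

\begin{proof}
The definitions give $NN^*=I$ and $NRN^*=P$. Hence $UN^*=RN^*$ and $U^{-1}N^*=2N^*P-RN^*$, so that $(U+U^{-1})N^*=2N^*P$. The matrices $X_j:=NU^jN^*$ therefore satisfy $X_0=I$, $X_1=P$ and $X_{j+1}+X_{j-1}=2X_jP$. Thus $X_j=T_j(P)$.

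If $U^\tau\Phi_u=\gamma\Phi_v$, then multiplying by $N$ gives $T_\tau(P)\ee_u=\gamma\ee_v$. Each column of $T_\tau(P)$ sums to $T_\tau(1)=1$, so $\gamma=1$. Conversely, if $T_\tau(P)\ee_u=\ee_v$, then the unit vectors $U^\tau\Phi_u$ and $\Phi_v$ have inner product $(X_\tau)_{v,u}=1$, so they are equal.
\end{proof}

Symmetry spreads one transfer over the whole graph. For Cayley graphs, compare \cite[Lemmas~2.4 and~4.1]{BB}.

\begin{lemma}\label{involution}
Suppose that a vertex-transitive graph $G$ exhibits perfect state transfer from $u$ to $v$ at time $\tau$. Then $T_\tau(P)$ is the permutation matrix of an automorphism $\sigma$ of order $2$ without fixed points, and $\sigma(f(u))=f(v)$ for every automorphism $f$ of $G$.
\end{lemma}

\begin{proof}
The matrix $T_\tau(P)$ commutes with the permutation matrix of every automorphism $f$, so Lemma~\ref{criterion} gives $T_\tau(P)\ee_{f(u)}=\ee_{f(v)}$. By transitivity, for each vertex $x$ we have $T_\tau(P)\ee_x=\ee_{\sigma(x)}$ for some $\sigma(x)\ne x$. The map $\sigma$ is an involution because $T_\tau(P)$ is symmetric, and it is an automorphism because $T_\tau(P)$ commutes with $A$.
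\end{proof}

\section{Valency restrictions for perfect state transfer}\label{sec:valency}

In this section $G$ is a vertex-transitive graph of valency $d$, not necessarily connected, with perfect state transfer from $u$ to $v$ at time $\tau$. Let $\sigma$ be as in Lemma~\ref{involution}. As in~\cite{BB}, let $r:=(A^2)_{u,v}$ be the number of common neighbors of $u$ and $v$. Every pair $(x,\sigma(x))$ is the image of $(u,v)$ under an automorphism, so it also has exactly $r$ common neighbors.

\subsection{A trace identity}

We first express the transfer as a condition on short walks.

\begin{lemma}\label{conjugation}
We have $T_j(P)_{u,v}=-\dfrac{d-2}{d}$ for some $j\in\{1,2,4\}$.
\end{lemma}

\begin{proof}
Take $j=1$ if $\tau$ is odd, $j=2$ if $\tau\equiv0\pmod4$, and $j=4$ if $\tau\equiv2\pmod4$. The integer $k:=(\tau+j)/2$ is coprime to $\tau$, because a common divisor divides $2k-\tau=j$, and $k$ is odd when $j\ne1$.

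Write the eigenvalues of $P$, with multiplicity, as $\cos\theta_s$. Since $T_\tau(P)^2=I$, we have $\sin\tau\theta_s=0$ for all $s$. Hence each $\omega_s:=e^{2\iu\theta_s}$ is a $\tau$-th root of unity. Moreover, $\cos(\tau+j)\theta_s=\cos j\theta_s\cos\tau\theta_s$, so
\[
T_{2k}(P)=T_{\tau+j}(P)=T_j(P)\,T_\tau(P).
\]
The field automorphism that raises $\tau$-th roots of unity to the $k$-th power sends
\[
\trace T_2(P)=\sum_s\frac{\omega_s+\omega_s^{-1}}2\qquad\text{to}\qquad\sum_s\frac{\omega_s^k+\omega_s^{-k}}2=\trace T_{2k}(P).
\]
The first trace is rational, so the two traces are equal. By transitivity, every polynomial in $P$ has constant diagonal. Therefore
\[
\frac2d-1=T_2(P)_{u,u}=T_{2k}(P)_{u,u}=\ee_u^t\,T_j(P)\,T_\tau(P)\,\ee_u=T_j(P)_{u,v}.\qedhere
\]
\end{proof}

\subsection{Walks of length four}

\begin{lemma}\label{walks}
We have $(A^4)_{u,v}\ge4r(d-1)$.
\end{lemma}

\begin{proof}
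We count three kinds of walks $u,x,y,z,v$.
\begin{enumerate}[label=(\alph*)]
\item \emph{Walks with $y\in\{u,v\}$.} There are $dr$ with $y=u$ and $rd$ with $y=v$.
\item \emph{Walks with $y\notin\{u,v\}$ and $z=x$.} Here $x$ is a common neighbor of $u$ and $v$, and $y$ is one of its other $d-2$ neighbors. This gives $r(d-2)$ walks.
\item \emph{Walks with $y\notin\{u,v\}$ and $z=\sigma(x)$.} For each of the $d$ neighbors $x$ of $u$, the vertex $\sigma(x)$ is adjacent to $v$, and $x$ and $\sigma(x)$ have $r$ common neighbors $y$. These include both $u$ and $v$ if $x$ is adjacent to $v$, which happens for $r$ choices of $x$, and they include neither otherwise. This gives $dr-2r$ walks.
\end{enumerate}
The three kinds are disjoint, since $\sigma(x)\ne x$. Their total number is $2dr+2r(d-2)=4r(d-1)$.
\end{proof}

Comparing the two lemmas determines the valency and the local structure together.

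\begin{lemma}\label{twins}
If $d\ge3$, then $d=4$, and $x$ and $\sigma(x)$ are twins for every vertex $x$.
\end{lemma}

\begin{proof}
The entry in Lemma~\ref{conjugation} is negative. The matrices $T_1(P)=P$ and $T_2(P)=2P^2-I$ have no negative entries off the diagonal, so $j=4$. By Lemma~\ref{walks},
\[
-\frac{d-2}{d}=T_4(P)_{u,v}=\frac{8(A^4)_{u,v}}{d^4}-\frac{8r}{d^2}\ge\frac{32r(d-1)-8rd^2}{d^4}=-\frac{8r(d-2)^2}{d^4}.
\]
Multiplying by $-d^4/(d-2)$ and using $r\le d$, we get
\[
d^3\le8r(d-2)\le8d(d-2)=d^3-d(d-4)^2.
\]
Hence $d=4$ and equality holds throughout. So $r=d$, which says that $x$ and $\sigma(x)$ share all their neighbors.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{valency}}]
Apply Lemma~\ref{twins} to $\cay(\Gamma,S)$, which is vertex-transitive of valency $|S|$.
\end{proof}

\section{Abelian Cayley graphs of valency four}

We now identify the graphs, and then read off their connection sets. The examples are checked by a direct calculation; part (b) below uses the same splitting as \cite[Lemma~4.3]{BB}. We call the automorphism $(i,\varepsilon)\mapsto(i,\varepsilon+1)$ of $C_m[\overline K_2]$ the \emph{swap}.

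\begin{lemma}\label{examples}
Let $m\ge3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The cycle $C_m$ on $\Zl_m$ exhibits perfect state transfer from $u$ to $v$ at time $\tau$ if and only if $m$ is even and $v-u\equiv\tau\equiv m/2\pmod m$.
\item For $C_m[\overline K_2]$, the matrix $T_\tau(P)$ is the permutation matrix of the swap if and only if $m\mid\tau$ and $\tau\equiv2\pmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the cyclic shift on $\Cl^{\Zl_m}$. The matrix $P$ of the cycle is $Q:=(Z+Z^{-1})/2$, and \eqref{cheb} gives
\[
T_\tau(Q)\ee_u=\tfrac12(\ee_{u+\tau}+\ee_{u-\tau}).
\]
With Lemma~\ref{criterion}, this proves (a). It also shows that $T_\tau(Q)=I$ exactly when $m\mid\tau$.

For (b), consider the two eigenspaces of the swap. The $1$-eigenspace consists of the functions of $i$ alone, and $P$ acts on it as $Q$. On the $(-1)$-eigenspace, $P$ acts as $0$. Thus $T_\tau(P)$ equals the swap if and only if $T_\tau(Q)=I$ and $T_\tau(0)=\cos(\tau\pi/2)=-1$. These are the stated conditions.
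\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{transitive}}]
A connected graph of valency $1$ is $K_2$, where $T_1(P)=P$ exchanges the two vertices. A connected graph of valency $2$ is a cycle, and Lemma~\ref{examples}(a) applies.

Suppose that $G$ is connected and vertex-transitive, has valency at least $3$, and exhibits perfect state transfer at time $\tau$. By Lemma~\ref{twins}, $G$ is $4$-regular and the $m:=|V(G)|/2$ orbits of $\sigma$ are pairs of twins. Twins are not adjacent, and two such pairs are joined by all four possible edges or by none. So each pair is joined to exactly two others, and by connectedness the pairs form a single cycle. Thus $m\ge3$ and $G\cong C_m[\overline K_2]$, with $\sigma$ as the swap. Lemma~\ref{examples}(b) gives $m\mid\tau$ and $\tau\equiv2\pmod4$. Hence $4\nmid m$ and $\lcm(2,m)\mid\tau$.

Conversely, let $m\ge3$ and $4\nmid m$. Then $\tau=\lcm(2,m)$ meets the conditions of Lemma~\ref{examples}(b), so at this time every vertex of $C_m[\overline K_2]$ has transfer to its image under the swap. That image is its only twin, because $C_m$ has no twins when $m\ne4$. By Lemma~\ref{twins}, it is the only possible receiver.
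\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{four}}]
Suppose that there is perfect state transfer from $u$ to $v$, and put $h:=v-u$. Taking $f$ to be a translation in Lemma~\ref{involution} gives $\sigma(x)=x+h$ for all $x$, so $h$ has order $2$. Theorem~\ref{transitive} shows that $m:=|\Gamma|/2$ is not divisible by $4$. By Lemma~\ref{twins}, the vertices $0$ and $h$ are twins, that is, $S=S+h$. Hence $S$ is the union of two nonzero cosets of $H:=\{0,h\}$, and these form a generating set of $\Gamma/H$ that is closed under negation. If both had order $2$, we would have $m=4$. So they are $\pm a+H$ for some $a$, and $S=\{\pm a,\pm a+h\}$.

Conversely, suppose that $S$ has this form with $h$ of order $2$, and that $m:=|\Gamma|/2$ is not divisible by $4$. Put $H:=\{0,h\}$. Then $a+H$ generates $\Gamma/H$, and $m\ge3$ because $|\Gamma|>|S|=4$. Vertices $x$ and $y$ are adjacent exactly when $x-y\in\pm a+H$. So the graph is $C_m[\overline K_2]$, with the cosets of $H$ as its pairs of twins. Theorem~\ref{transitive} now gives the transfer, the uniqueness of the receiver, and the least time.
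\end{proof}

\section{Complete classification of Cayley representations}

It remains to list the groups. This step is elementary, and we proceed as in \cite[Section~5]{BB}.

\begin{proof}[\textbf{Proof of Theorem~\ref{classification}}]
The pairs (i), (ii) and (iii) give $K_2$, $C_4$ and $C_{2n}$, which exhibit perfect state transfer by Theorem~\ref{transitive}. The pairs (iv) and (v) satisfy the conditions of Theorem~\ref{four}, with $a=1$, $h=m$ and with $a=(1,0)$, $h=(0,1)$, respectively.

Now suppose that $\cay(\Gamma,S)$ exhibits perfect state transfer, so that $|S|\in\{1,2,4\}$ by Theorem~\ref{valency}. If $|S|=1$, then $\Gamma$ is generated by one involution, which gives (i). If $|S|=2$, then either $S$ consists of two involutions, which gives (ii), or $S=\{\pm a\}$ and $\Gamma=\langle a\rangle$. In the latter case $|\Gamma|$ is even by Lemma~\ref{examples}(a), which gives (iii).

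Let $|S|=4$. By Theorem~\ref{four}, $S=\{\pm a,\pm a+h\}$ with $h$ of order $2$, and $|\Gamma|=2m$ with $m\ge3$ and $4\nmid m$. Since $\Gamma/\{0,h\}$ has order $m$, we have $ma\in\{0,h\}$. Replacing $a$ by $a+h$ preserves $S$ and adds $mh$ to $ma$, so we may assume that $ma=h$ whenever $m$ is odd.

If $ma=h$, then $a$ generates $\Gamma$, and the isomorphism $\Gamma\to\Zl_{2m}$ with $a\mapsto1$ gives (iv). Otherwise $ma=0$ and $m$ is even, so $m\equiv2\pmod4$ and $m\ge6$. The homomorphism $\Zl_m\times\Zl_2\to\Gamma$ given by $(i,\varepsilon)\mapsto ia+\varepsilon h$ is then a surjection between groups of the same order. It is therefore an isomorphism, and it gives (v).
\end{proof}

Table~\ref{tab} records the receivers and least transfer times supplied by Theorem~\ref{transitive}.

\begin{table}[ht]
\centering
\begin{tabular}{@{}clcc@{}}
\toprule
Case & Graph & Receiver of $u$ & Least time\\
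\midrule
(i) & $K_2$ & $u+1$ & $1$\\
(ii) & $C_4$ & $u+(1,1)$ & $2$\\
(iii) & $C_{2n}$ & $u+n$ & $n$\\
(iv) & $C_m[\overline K_2]$ & $u+m$ & $\lcm(2,m)$\\
(v) & $C_m[\overline K_2]$ & $u+(0,1)$ & $m$\\
\bottomrule
\end{tabular}
\caption{Transfer data for the pairs in Theorem~\ref{classification}.}
\label{tab}
\end{table}

\end{document}
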